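\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbf T}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathcal Z}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Riem}{\operatorname{Riem}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}

\title{\bf\large The Covariant Riesz Transform for $p>2$:\\
Gradient Estimates without Doubling, Curvature without Derivatives}
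\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study $\nabla(\Delta_\mu^{(k)}+\sigma)^{-1/2}$ on $L^p$, $p>2$, over complete
weighted manifolds, together with its analogue on vector bundles. One pointwise
gradient estimate for the heat semigroup implies boundedness; neither volume
doubling nor a heat kernel bound is needed. If the Weitzenb\"ock term is bounded,
the Bismut-type estimate suffices, which improves the known criterion even for
functions. We then prove boundedness whenever the square of the curvature is
infinitesimally form bounded, for instance of Kato class. The norm is at most
$Cp$ for large $\sigma$, with $C$ absolute. The exponent two cannot be lowered,
and the Ricci tensor cannot replace the full curvature: on a complete Ricci-flat
four-manifold the Calder\'on--Zygmund inequality can fail for every $p>2$.
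\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $M$ is a complete connected Riemannian manifold of dimension $m$ with
the measure $\mu=e^h\mathrm{vol}$, $h\in C^\infty(M)$. We write $\Delta_\mu\ge0$
for the weighted Laplacian and $\Delta_\mu^{(k)}$ for the weighted Hodge Laplacian
on $k$-forms. Our subject is the covariant Riesz transform
\[
\T^{(k)}_{\mu,\sigma}:=\nabla(\Delta_\mu^{(k)}+\sigma)^{-1/2},\qquad \sigma>0 .
\]
The theory on functions goes back to Strichartz \cite{Str}, and Bakry \cite{Bak}
treated forms with $d$ or its adjoint in place of $\nabla$. For the full covariant
derivative and $1<p\le2$, see \cite{TW,BDG,CTW1}.

For $p>2$, Baumgarth, Devyver and G\"uneysu \cite{BDG} conjectured boundedness
when $\Riem$ and $\nabla\Riem$ are bounded. Cheng, Thalmaier and Wang \cite{CTW}
proved this by means of a criterion which assumes local volume doubling, a heat
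kernel upper bound, a Kato-type lower bound on the Weitzenb\"ock term, and two
gradient estimates. Han and Wang \cite{HW} then removed the bound on
$\nabla\Riem$ for $h=0$, with constants depending on the dimension. For functions,
Chen, Duong, Li and Yan \cite{CDLY} recently showed that
$|\nabla P_tf|^2\le CP_t|\nabla f|^2$ alone implies boundedness for all $p>2$.
Two questions remain.

\paragraph{Question 1.} \emph{Which hypotheses of the criterion in \cite{CTW} are needed?}

\paragraph{Question 2.} \emph{Must the curvature be bounded? Is a two-sided Ricci
bound enough for $k=1$?}

\medskip
The second question is tied to the Calder\'on--Zygmund inequality
\begin{equation}\label{CZ}
\|\Hess f\|_p\le C\big(\|f\|_p+\|\Delta_\mu f\|_p\big),\qquad f\in C_c^\infty(M).
\end{equation}
For $h=0$ it holds under a two-sided Ricci bound and a positive injectivity radius
\cite{GP}, and under bounded curvature \cite{HW}; see also \cite{CCT}. Lower
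curvature bounds are not sufficient \cite{MV,HMRV}.

We show that doubling, the heat kernel bound and the first gradient estimate can
all be deleted from the criterion. When the Weitzenb\"ock term is bounded, one may
keep the first estimate and delete the second instead. As for Question 2, it is
enough that the squared curvature be infinitesimally form bounded, while even
$\Ric=0$ is not enough.

Several tools are borrowed. The weighted Rellich identity and the stopping
argument of Section \ref{sA1} are adapted from \cite{CDLY}; the new step there is
the rank argument of Lemma \ref{rank}. Section \ref{sA2} uses the Br\'ezis--Strauss
decomposition \cite{BS}, whose relevance to Riesz transforms for $p\le2$ was shown
in \cite{OSS,CJLL}. We apply it to the energy density and use the potential as a
variable time scale. Section \ref{sC} follows the Bellman function approach of
Carbonaro and Dragi\v cevi\'c \cite{CD}, with a smooth variant of the
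Nazarov--Treil function \cite{NT}; for negative potentials compare \cite{Pog}.

Section 2 states the results. The criterion is proved in Section 3, and Section 4
contains the curvature theorem and the counterexamples.

\section{Main results and consequences}
Let $E\to M$ be a Euclidean vector bundle of rank $n$ with a metric connection
$\nabla$ of curvature $R^E$, and let $V$ be a smooth symmetric endomorphism field.
We assume $L:=\nabla_\mu^*\nabla+V\ge0$, take the Friedrichs extension, and put
\[
P_t:=e^{-t\Delta_\mu},\qquad P_t^E:=e^{-tL},\qquad \T_\sigma:=\nabla(L+\sigma)^{-1/2}.
\]
For $E=\Lambda^kT^*M$ and $V$ the weighted Weitzenb\"ock curvature, we have
$L=\Delta_\mu^{(k)}$ and $\T_\sigma=\T_{\mu,\sigma}^{(k)}$.

A function $V_0\ge0$ belongs to the contractive Dynkin class $\hat{\mathcal K}$ if
$\lim_{t\downarrow0}\|\int_0^tP_sV_0\,ds\|_\infty<1$, and to the Kato class
$\mathcal K$ if this limit is zero. For $V_0\in\hat{\mathcal K}$ there are
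$\sigma_*>0$ and $\kappa\in(0,1)$ with
$\|(\Delta_\mu+\sigma_*)^{-1}V_0\|_\infty\le\kappa$. We call $(\sigma_*,\kappa)$
the Kato data of $V_0$.

In the next two conditions, $C_0,a\ge1$ and $A\ge0$ are constants, and the
estimates are required for all $t>0$ and $\eta\in C_c^\infty(E)$.
\begin{enumerate}
\item[\bf(A1)] $V$ is bounded, and
\begin{equation}\label{GE1}\tag{\bf GE1}
|\nabla P_t^E\eta|^2\le C_0e^{2At}\,t^{-1}P_{at}|\eta|^2 .
\end{equation}
\item[\bf(A2)] $V\ge-V_0$ for some $V_0\in\hat{\mathcal K}$, and
\begin{equation}\label{GE2}\tag{\bf GE2}
|\nabla P_t^E\eta|^2\le C_0e^{2At}\,P_{at}\big(|\nabla\eta|^2+|\eta|^2\big).
\end{equation}
\end{enumerate}

\begin{theorem}\label{main}
Assume {\bf(A1)} or {\bf(A2)}. Then there is $\sigma_0>0$ such that
\[
\sup_{\sigma\ge\sigma_0}\|\T_\sigma\|_{p\to p}<\infty\qquad\text{for every }p\in(2,\infty).
\]
Under {\bf(A1)}, $\sigma_0$ depends only on $A,a,\|V\|_\infty$, and the bound
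depends in addition on $p,C_0,n$. Under {\bf(A2)}, any $\sigma_0>A$ will do, and
the bound depends only on $p,C_0,A,a,\sigma_0$ and the Kato data.
\end{theorem}

Theorem 2.2 of \cite{CTW} assumes {\bf(A2)} with $a=1$, together with \eqref{GE1},
local doubling and a heat kernel bound. For functions ($V=0$) and $A=0$, condition
{\bf(A1)} is invariant under scaling. The bound is then uniform in $\sigma>0$, so
$\nabla\Delta_\mu^{-1/2}$ is bounded. This contains the theorem of \cite{CDLY},
whose hypothesis implies \eqref{GE1} by the proof of their Lemma 2.1.

We turn to curvature conditions. Let $d$ be the exterior derivative on $E$-valued
forms and $\delta$ its $\mu$-adjoint. On $E$-valued $1$-forms,
\begin{equation}\label{Weitz}
d\delta+\delta d=\nabla_\mu^*\nabla+\W,\qquad \W=\Ric_h\otimes1+\mathcal R,\qquad
\Ric_h=\Ric-\Hess h,
\end{equation}
where $\mathcal R$ is a contraction with $R^E$. Let $|R^E|$ be the larger of the
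operator norms of $\mathcal R$ and of $R^E\colon E\to\Lambda^2T^*M\otimes E$, and
let $\Ric_h^-$ be the negative part of the least eigenvalue of $\Ric_h$.
\begin{enumerate}
\item[\bf(C)] The function
$K:=\Ric_h^-+|R^E|+|V|+\sigma^{-1}(|R^E|+|V|)^2$ satisfies
\[
\int K\varphi^2\,d\mu\le c_0\Big(p^{-2}\int|\nabla\varphi|^2d\mu+\sigma\int\varphi^2d\mu\Big),
\qquad\varphi\in C_c^\infty(M).
\]
\end{enumerate}

\begin{theorem}\label{curv}
There are absolute constants $c_0,C>0$ such that, whenever {\bf(C)} holds for some
$p\in(2,\infty)$ and $\sigma>0$, we have $\|\T_\sigma\|_{p\to p}\le Cp$.
\end{theorem}

Linear growth in $p$ is optimal. Indeed, for $M=\R$, dilations show that the norm
is at least that of the Hilbert transform.

A function $K\ge0$ is \emph{infinitesimally form bounded} if for each $\eps>0$
there is $C_\eps$ with $K\le\eps\Delta_\mu+C_\eps$ as quadratic forms.

\begin{corollary}\label{forms}
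Let $\mathsf r:=|\Riem|+|\Hess h|$ and $0\le k\le m$.
\begin{enumerate}[\rm(i)]
\item If $\mathsf r\le\Lambda$ with $\Lambda>0$, then
$\|\T^{(k)}_{\mu,\sigma}\|_{p\to p}\le Cp$ for all $p>2$ and $\sigma\ge c_m\Lambda$,
where $c_m$ depends only on $m$.
\item If $\mathsf r^2$ is infinitesimally form bounded, the same bound holds for
each $p>2$ and all sufficiently large $\sigma$. This applies if $m\ge3$,
$W^{1,2}(\mu)\subset L^{2m/(m-2)}(\mu)$ and $\mathsf r\in L^m(\mu)+L^\infty$.
\item If $\mathsf r^2\in\mathcal K$, then {\rm(ii)} applies, and there is $\sigma_0$
such that $\T^{(k)}_{\mu,\sigma}$ is bounded for all $p>2$ and $\sigma\ge\sigma_0$.
\end{enumerate}
For $p,\sigma$ as in {\rm(i)} or {\rm(ii)},
$\|\Hess f\|_p\le C^2p^2\|(\Delta_\mu+\sigma)f\|_p$ for $f\in C_c^\infty(M)$.
\end{corollary}

For $h=0$, part (i) is the case $p>2$ of the main theorem of \cite{HW}, now with a
dimension-free bound. The following examples, in which $h=0$, show that the
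hypotheses cannot be relaxed in the two obvious ways.

\begin{theorem}\label{ex}
\begin{enumerate}[\rm(i)]
\item In every dimension $m\ge4$ there is a complete Ricci-flat manifold on which,
for all $p>2$ and $\sigma>0$, inequality \eqref{CZ} fails and
$\T^{(1)}_{\mu,\sigma}$ is unbounded on $L^p$.
\item For every $\tau\in[1,2)$ there is a complete surface with
$|\Riem|^\tau\in\mathcal K$ on which, for all large $p$ and $\sigma$, inequality
\eqref{CZ} fails and $\T^{(1)}_{\mu,\sigma}$ is unbounded on $L^p$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main} is a sufficient condition only. We do not prove that
\eqref{GE1} suffices when $V$ is merely bounded below by a function in
$-\hat{\mathcal K}$. Nor do we settle whether the norm estimate
$\|\nabla P_t^E\|_{q\to q}\ls t^{-1/2}e^{At}$ implies boundedness for $2<p<q$. For
functions this is known under doubling and a Poincar\'e inequality \cite{ACDH}.
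\end{remark}

\section{Proof of the Main Theorem}
\subsection{Preliminaries}
Completeness provides cut-off functions $\chi_j\uparrow1$ with
$\|\nabla\chi_j\|_\infty\to0$, and makes compactly supported sections dense in all
form domains below. We use freely Kato's inequality and the resulting domination
of semigroups on bundles by scalar ones. For a weighted measure $\nu$ put
\[
R_t:=\big(1+t(\Delta_\nu+1)\big)^{-1}=\int_0^\infty e^{-s}e^{-st(\Delta_\nu+1)}ds,
\qquad \M:=\sup_{t>0}R_t .
\]
By the maximal ergodic theorem, $\M$ is of weak type $(1,1)$ and bounded on $L^r$
for $r>1$. Comparison of exponential densities and the resolvent identity give, on
non-negative functions,
\begin{equation}\label{res}
R_s\le\tfrac ts R_t,\qquad R_sR_t\le4R_{2t},\qquad
R_t=\tfrac stR_s+(1-\tfrac st)R_tR_s\qquad(0<s\le t).
\end{equation}

\begin{lemma}\label{shift}
Let $p\ge2$, $\sigma,\sigma_1>\omega\ge0$ and
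$\vartheta:=\max\{2,\sqrt{(\sigma_1-\omega)/(\sigma-\omega)}\}$. All norms being on $L^p$:
\begin{enumerate}[\rm(a)]
\item if $\|P_t^E\|\le Ce^{\omega t}$, then $\|\T_\sigma\|\le C\vartheta\|\T_{\sigma_1}\|$;
\item if \eqref{GE2} holds with $A=\omega$, then
$\|\T_\sigma\|\le\sqrt{C_0}\,\vartheta\big(\|\T_{\sigma_1}\|+\|(L+\sigma_1)^{-1/2}\|\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand $\sqrt{(s+\sigma_1)/(s+\sigma)}$ by the binomial series, writing it as
$(1-\frac{\sigma_1-\sigma}{s+\sigma_1})^{-1/2}$ if $\sigma\le\sigma_1$ and as
$(1-\frac{\sigma-\sigma_1}{s+\sigma})^{1/2}$ otherwise. It is thus the Laplace
transform of a measure $\tau$ with $\int e^{\omega t}|\tau|(dt)\le\vartheta$. Hence
$(L+\sigma)^{-1/2}$ is the product, in either order, of $(L+\sigma_1)^{-1/2}$ and
$\int P_t^E\tau(dt)$. Both claims follow.
\end{proof}

For $p>2$ let $q=p/(p-1)$ and $\theta=1-2/p$. For vectors $\zeta,\eta$ in two
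Euclidean spaces and $\eps\in(0,1)$, put $\la\eta\ra=(|\eta|^2+\eps^2)^{1/2}$ and
\[
Z=|\zeta|^p+\la\eta\ra^q,\quad B=Z-\eps^q+\frac{|\zeta|^2Z^\theta}{8p},\quad
\alpha=\la\eta\ra^{q-2},\quad \beta=p|\zeta|^{p-2}+\frac{Z^\theta}p .
\]
Primes denote derivatives in a direction $(\dot\zeta,\dot\eta)$, and
$\G(\dot\zeta,\dot\eta):=\beta|\dot\zeta|^2+p^{-1}\alpha|\dot\eta|^2$.

\begin{lemma}\label{bell}
The function $B\ge0$ is $C^2$. We have $\partial_\zeta B=\beta_1\zeta$ and
$\partial_\eta B=\alpha_1\eta$ with $\beta_1\asymp\beta$, $\alpha_1\asymp\alpha$, and
\[
B''\gtrsim\G,\qquad (Z')^2\ls pZ\G,\qquad \alpha\beta\ge1/p,\qquad
|\dot\zeta||\dot\eta|\le p\,\G .
\]
The implied constants are absolute.
\end{lemma}
\begin{proof}
Let $\G_0=p|\zeta|^{p-2}|\dot\zeta|^2+q(q-1)\alpha|\dot\eta|^2$, and note that
$q(q-1)=q^2/p\asymp1/p$. Then $Z''\ge\G_0$, and $(Z')^2\le pZ\G_0$ by
Cauchy--Schwarz. The bound $|\zeta|^2\le Z^{1-\theta}$ gives the claims on first
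derivatives, as well as
\[
(|\zeta|^2Z^\theta)''\ge2Z^\theta|\dot\zeta|^2-4\theta|\zeta||\dot\zeta|Z^{\theta-1}|Z'|
-\theta(1-\theta)|\zeta|^2Z^{\theta-2}(Z')^2\ge Z^\theta|\dot\zeta|^2-4(Z')^2/Z .
\]
So $B''\ge\frac12\G_0+\frac1{8p}Z^\theta|\dot\zeta|^2$. Finally
$Z^\theta\ge\la\eta\ra^{2-q}=1/\alpha$, which gives the last two inequalities.
\end{proof}

We deduce a Littlewood--Paley inequality on bundles by the usual heat flow argument.

\begin{lemma}\label{LP}
Let $H=\nabla_\nu^*\nabla+W$ with $W\ge1$, and $\varphi(s)=\sqrt s/(1+s)$. For $p\ge2$,
\[
\|Sf\|_p\le Cp\|f\|_p,\qquad\text{where }
Sf:=\Big(\sum_{t\in4^{\mathbb Z}}|\varphi(tH)f|^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
The case $p=2$ is the spectral theorem. Let $p>2$, and let $f,g$ be bounded and
compactly supported. Then $f_s=e^{-sH}f$ and $g_s=e^{-sH}g$ are bounded, so both
partial derivatives of $B$ at $(f_s,g_s)$ lie in the form domain. By Lemma \ref{bell},
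\[
-\frac d{ds}\int B(f_s,g_s)\gtrsim\int\G(\nabla f_s,\nabla g_s)
+\beta\la Wf_s,f_s\ra+\alpha\la Wg_s,g_s\ra\gtrsim\frac1p\Big|\int\la Hf_s,g_s\ra\Big| .
\]
Integrating, letting $\eps\to0$ and using homogeneity, we get
$\int_0^\infty|\int\la He^{-sH}f,g\ra|\,ds\ls p\|f\|_p\|g\|_q$. Now
$\varphi(tH)=\int_0^\infty He^{-sH}b(s/t)\,ds$, where
\[
b(s)=\pi^{-1/2}\int_0^se^{r-s}r^{-1/2}dr\ls\min\{s^{1/2},s^{-1/2}\}.
\]
Hence all sums $\sum_t\pm\varphi(tH)$ have $L^p$ norm $\ls p$. Average over the signs.
\end{proof}

\subsection{Proof of Theorem \ref{main} under (A1)}\label{sA1}
By interpolation with $L^2$ and Lemma \ref{shift}(a), it suffices to treat $p>4$
and one large $\sigma$. Take $\nu=\mu$, $H=L+\sigma$ and
$Dv=(\nabla v,(V+\sigma)^{1/2}v)$. We fix $\sigma$ so large that $V+\sigma\ge1$ and
\begin{equation}\label{D1}
|De^{-tH}v|^2\ls t^{-1}\big(e^{-t}P_t+e^{-at}P_{at}\big)|v|^2,\qquad v\in L^2 .
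\end{equation}
Let $Q_y=e^{-y\sqrt H}=\int_0^\infty k_y(s)e^{-sH}ds$, where
$k_y(s)=y(4\pi s^3)^{-1/2}e^{-y^2/4s}$. We have
$(1+y/\sqrt s)\,y^j|\partial_y^jk_y|\ls k_{y/2}$, and $k_y$ has a decreasing
majorant with integral $\ls1$. Therefore
\begin{equation}\label{Poi}
y^j|H^{j/2}Q_yf|+y|DQ_yf|\ls\Gamma_0:=(\M|f|^2)^{1/2},\qquad 0\le j\le3 .
\end{equation}
Fix $f=Q_{y_0}f_0$ with $y_0>0$ and $0\ne f_0\in C_c^\infty(E)$, and put
\[
u=H^{-1/2}f,\qquad v_y=Q_yu,\qquad F=|Du|^2,\qquad G_y=|D(u-v_y)|^2 .
\]
The function $F$ is continuous, bounded and integrable. We shall prove
$\|F\|_{p/2}\ls\|f\|_p^2$; the theorem follows as $y_0\to0$. From now on $y$ ranges
over $2^{\mathbb Z}$.

\begin{lemma}\label{high}
The function $\Gamma_1:=\sup_y(R_{y^2}G_y)^{1/2}$ satisfies $\|\Gamma_1\|_p\ls\|f\|_p$.
\end{lemma}
\begin{proof}
Let $r=p/(p-2)\in(1,2)$. Let $\omega_y\ge0$ be finitely many bounded, compactly
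supported functions, at most one of them non-zero at each point, with
$\sum_y\|\omega_y\|_r^r\le1$. Put $\rho_y=R_{y^2}\omega_y$. By duality it suffices
to show $\sum_y\int\rho_yG_y\ls\|f\|_p^2$.

The section $w_s=Q_s(u-v_y)=\int_s^{s+y}Q_\tau f\,d\tau$ solves
$\partial_s^2w_s=Hw_s$. Testing with $\rho_y\partial_sw_s$ gives
\[
\frac12\frac d{ds}\int\rho_y\big(|\partial_sw_s|^2-|Dw_s|^2\big)
=\int\la\nabla_{\nabla\rho_y}w_s,\partial_sw_s\ra .
\]
Integrating in $s=by$, we obtain
\begin{equation}\label{Rel}
\int\rho_yG_y\le\int\rho_y|f-Q_yf|^2
+2\int_0^\infty\!\!\int y|\nabla\rho_y|\,|\nabla w_{by}|\,|(\partial_sw)_{by}|\,d\mu\,db .
\end{equation}
The first terms sum to at most $C\|\M(|f|^2+\Gamma_0^2)\|_{p/2}\ls\|f\|_p^2$.

Testing the equation of $\rho_y$ with $\rho_y^{r-1}$ yields
$(r-1)y^2\int\rho_y^{r-2}|\nabla\rho_y|^2\le\|\omega_y\|_r^r$. Thus
$\|y\nabla\rho_y\|_r\ls\|\omega_y\|_r$ by H\"older's inequality. Next, the maps
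\[
f\mapsto(\tau y\sqrt HQ_{\tau y}f)_y\quad\text{and}\quad
f\mapsto(\tau y\nabla Q_{\tau y}f)_y
\]
are bounded from $L^2$ to $\ell^2(L^2)$ by the spectral theorem, and from $L^\infty$
to $\ell^\infty(L^\infty)$ by \eqref{Poi}, uniformly in $\tau>0$. So they are bounded
from $L^p$ to $\ell^p(L^p)$. Up to sign, their integrals against $d\tau/\tau$ over
$[b,b+1]$ are $(\partial_sw)_{by}$ and $\nabla w_{by}$. Since $1/r+2/p=1$, the last
terms in \eqref{Rel} sum to at most $C\|f\|_p^2\int_0^\infty\log^2(1+1/b)\,db$.
\end{proof}

Put $\Gamma^2=\Gamma_0^2+\Gamma_1^2+\M(\Gamma_0^2+\Gamma_1^2)$, so that
$\|\Gamma\|_p\ls\|f\|_p$. The next lemma is a substitute for \eqref{GE2}. For
functions one would subtract a constant from $v_y$. A bundle has no constants, and
we subtract combinations of coarser approximations of $u$ instead.

\begin{lemma}\label{rank}
There is a constant $C_*\ge1$, depending on the rank $n$, such that for all $x$ and $y$,
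\[
|Dv_y(x)|^2\le C_*\lambda^2,\qquad\text{where }
\lambda^2:=\Gamma(x)^2+\sup_{s\ge y^2}R_sF(x).
\]
\end{lemma}
\begin{proof}
Fix $x$. On the linear span of the sections $v_{y'}$ consider the seminorms
\[
\N_t(z)=\sup_{s\ge t}\big(R_s|Dz|^2(x)\big)^{1/2},\qquad
\N(z)=\sup_{t>0}\N_t(z)\ge|Dz(x)| .
\]
We first claim that for every $t>0$,
\begin{equation}\label{key}
\N(z)\ls t^{-1/2}|z(x)|+\N_t(z)+\big(\M(t|Hz|^2+t^3|H^2z|^2)(x)\big)^{1/2}.
\end{equation}
Write $z=\int_0^\infty se^{-s}e^{-stH}(1+tH)^2z\,ds$. Jensen's inequality,
\eqref{D1} and \eqref{res} give, for $s\le t$ and $T=2at$,
\[
R_s|Dz|^2\ls t^{-1}R_T|(1+tH)^2z|^2 .
\]
On the other hand $(\Delta_\mu+1)|z|^2\ge2\la Hz,z\ra-2|Dz|^2$, whence
\[
R_T|z|^2\le2|z|^2+4TR_T|Dz|^2+4T^2R_T|Hz|^2 .
\]
All functions here are bounded and continuous, so these inequalities hold at $x$.
They prove \eqref{key}.

For $y'\ge y$, the last identity in \eqref{res} gives $\N_{y'^2}(v_{y'})\ls\lambda$.
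By \eqref{Poi}, $\N(v_{y'}-v_{2y'})\ls\lambda$, and $\N(v_{y'})\to0$ as $y'\to\infty$.

Let $N$ be a large constant and suppose that $\N(v_y)\ge N^{n+1}\lambda$. For
$1\le i\le n+1$, let $y_i\ge y$ be the largest dyadic number with
$\N_i:=\N(v_{y_i})\ge N^i\lambda$. (Here $\N_i$ denotes a number.) Then $y_i$ is
non-increasing in $i$ and $\N_i\le2N^i\lambda$. Put $b_i=v_{y_i}(x)\in E_x$.

Apply \eqref{key} with $t=y_i^2$ to $z=v_{y_i}-\sum_{j<i}c_jv_{y_j}$. By \eqref{Poi},
the last term of \eqref{key} is $\ls\lambda(1+\sum|c_j|)$. For large $N$ we obtain
\[
\N_i\ls y_i^{-1}\Big|b_i-\sum_{j<i}c_jb_j\Big|+\sum_{j<i}|c_j|\,\N_j
\qquad\text{for all real }c_j .
\]
The infimum of the right side over $(c_j)$ is the value at $b_i$ of a norm on $E_x$.
By the Hahn--Banach theorem there is a linear form $\ell_i$ on $E_x$ with
\[
\ell_i(b_i)=1,\qquad|\ell_i|\ls(y_i\N_i)^{-1},\qquad
|\ell_i(b_j)|\ls\N_j/\N_i\ls1/N\quad(j<i).
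\]
For $j>i$, \eqref{Poi} gives $|b_j-b_i|\ls y_i\lambda$, so $|\ell_i(b_j)-1|\ls1/N$.

Thus the $(n+1)\times(n+1)$ matrix $(\ell_i(b_j))$ differs entrywise by $O(1/N)$
from the upper triangular matrix of ones, whose inverse has norm at most $2$. It is
therefore invertible if $N$ is a large multiple of $n$. This is impossible, since
$\dim E_x=n$. Hence $\N(v_y)<N^{n+1}\lambda$.
\end{proof}

\begin{proof}[End of the proof]
Let $N=32C_*$, $0<\gamma\le1/(8C_*)$, $\Lambda>0$ and
$Y=\{F>\Lambda,\ \Gamma^2\le\gamma\Lambda\}$. We have $R_tF\to F$ as $t\to0$ and
$R_tF\to0$ as $t\to\infty$. So $Y$ is the disjoint union of the sets $Y_y$ on which
$y$ is the largest dyadic number with $R_{y^2}F>\Lambda/N$.

On $Y_{<y}:=\bigcup_{y'<y}Y_{y'}$ we have $\sup_{s\ge y^2}R_sF\le4\Lambda/N$. There
$|Dv_y|^2\le\Lambda/4$ by Lemma \ref{rank}, so $G_y\ge\Lambda/4$. Consequently
$R_{y^2}1_{Y_{<y}}\le4\Gamma^2/\Lambda\le4\gamma$ on $Y$. By \eqref{res}, the
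function $\Phi=\sum_yR_{y^2}1_{Y_y}$ satisfies $\|\Phi\|_1\le\mu(Y)$ and
\[
\|\Phi\|_2^2\le2\sum_y\int_{Y_y}R_{y^2}\sum_{y'\le y}R_{y'^2}1_{Y_{y'}}
\le16\sum_y\int_{Y_y}R_{4y^2}1_{Y_{<2y}}\le64\gamma\mu(Y).
\]
By the definition of $Y_y$,
\[
\mu(Y)\le\frac N\Lambda\int F\Phi\le\frac{\mu(Y)}2
+\frac N\Lambda\big\|F1_{\{F>\Lambda/2N\}}\big\|_2\|\Phi\|_2 .
\]
Thus $\mu(Y)\ls\gamma\Lambda^{-2}\int_{\{F>\Lambda/2N\}}F^2$. Integration against
$\Lambda^{p/2-1}d\Lambda$, with $p>4$, gives
\[
\int F^{p/2}\ls\gamma\int F^{p/2}+\gamma^{-p/2}\|\Gamma\|_p^p .
\]
It remains to choose $\gamma$ small.
\end{proof}

\subsection{Proof of Theorem \ref{main} under (A2)}\label{sA2}
By Lemma \ref{shift}(b) and the Marcinkiewicz theorem, it suffices to prove the
weak type $(p,p)$ for all $p>2$ and one large $\sigma$.

\emph{Step 1: removing the negative part of $V$.} We may take for $V_0$ the
negative part of the least eigenvalue of $V$, which is locally Lipschitz. Let
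$V_1=2V_0/(1+\kappa)$ and
$\phi=\sum_{j\ge0}\big((\Delta_\mu+\sigma_*)^{-1}V_1\big)^j1$. Then $\phi\in C^2$,
$1\le\phi\le\frac{1+\kappa}{1-\kappa}$, and $\Delta_\mu\phi=U\phi$ with
$V_1-\sigma_*\le U\le V_1$. For $\nu=\phi^2\mu$ and $\sigma\ge\sigma_*+1$,
\[
\phi^{-1}\Delta_\mu\phi=\Delta_\nu+U,\qquad
H:=\phi^{-1}(L+\sigma)\phi=\nabla_\nu^*\nabla+W,\qquad
W=V+U+\sigma\ge\tfrac{1-\kappa}2V_1+1 .
\]
From now on integrals and norms refer to $\nu$. Let $\Q$ be the form domain of $H$,
and put $Dv=\nabla(\phi v)$, $F_v=|Dv|^2+|v|^2$ and $J_t=(1+tH)^{-1}$.

The first identity above gives $V_0\le\frac{1+\kappa}2(\Delta_\mu+\sigma_*)$ as
forms, and $P_t\ls e^{\sigma_*t}e^{-t\Delta_\nu}$ on non-negative functions. For
large $\sigma$, \eqref{GE2} then yields
$|De^{-tH}v|^2\ls e^{-at(\Delta_\nu+1)}F_v$. Hence, by Jensen's inequality and density,
\begin{equation}\label{D2}
\int F_v\ls\|\sqrt Hv\|_2^2,\qquad |DJ_tv|^2\ls R_{at}F_v,\qquad v\in\Q .
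\end{equation}

We also need a differential inequality. Let $(H+s)y=0$ on an open set, $s\ge0$, and
put $\ell=\log\phi$, $b=(1-\kappa)/4$. Since $\Delta_\nu\ell=U-|\nabla\ell|^2$,
\[
-\phi^{-b}\Delta_\nu(\phi^b|y|^2)\ge2|\nabla y|^2+\la(2W-bU)y,y\ra
+b(1+b)|\nabla\ell|^2|y|^2-4b|\nabla\ell||y||\nabla y| .
\]
Here $2W-bU\ge1$, and the last term is at most
$|\nabla y|^2+4b^2|\nabla\ell|^2|y|^2$ in absolute value. As $b\le1/4$,
\begin{equation}\label{sub}
-(\Delta_\nu+1)(\phi^b|y|^2)\gtrsim|\nabla y|^2+|\nabla\ell|^2|y|^2\gtrsim|Dy|^2 .
\end{equation}

\emph{Step 2: the obstacle problem.} Let $\phi f\in C_c^\infty(E)$, $u=H^{-1/2}f$,
$F=F_u$ and $r=p/2$. By Step 1, $F\in L^1\cap L^\infty$ and $\|u\|_p\le\|f\|_p$. In
particular $\Theta:=\sup_{\lambda>0}\lambda^r\nu(F>\lambda)$ is finite.

Fix $\lambda>0$. The Br\'ezis--Strauss decomposition (\cite{BS}; in this form
\cite[Theorem 2.1]{BHV}) provides $0\le\psi\in\operatorname{Dom}(\Delta_\nu)$ and
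$0\le g\le1$ such that
\[
(\Delta_\nu+1)\psi=F/\lambda-g,\qquad g=1\ \text{ on }\Omega:=\{\psi>0\},\qquad
\int g\le\int F/\lambda .
\]
By elliptic regularity $\psi\in C^1\cap W^{2,2}_{\rm loc}$. So $\Omega$ is open, and
$F/\lambda=g\le1$ a.e.\ outside $\Omega$. It follows that
$\lambda\nu(\Omega)\le\int_\Omega F$. Since $R_t(\Delta_\nu+1)\psi\le\psi/t$, we get
\begin{equation}\label{obs}
\nu(\Omega)\le\frac2\lambda\int_{\{F>\lambda/2\}}F\ls\Theta\lambda^{-r},\qquad
R_tF\le\lambda\Big(1+\frac\psi t\Big).
\end{equation}

\emph{Step 3: harmonic replacement.} Let $u_0$ be the orthogonal projection of $u$
in $\Q$ onto the sections vanishing a.e.\ outside $\Omega$, and let $z=u-u_0$. Then
$Hz=0$ in $\Omega$. Also $|z|\le\|u\|_\infty$, because radial truncation does not
increase the energy.

The operator $Q_s=e^{-s\sqrt H}$ is a contraction of $L^1$, so
\[
\int_{\Omega^c}|u_0-Q_su_0|\le\int_\Omega\big(|u_0|-|Q_su_0|\big)\le\int_\Omega|u_0-Q_su_0| .
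\]
Dividing by $s$ and letting $s\to0$ gives
$\|\sqrt Hu_0\|_1\le2\nu(\Omega)^{1/2}\|\sqrt Hu_0\|_2$. Since
$\|\sqrt Hu_0\|_2^2=\int\la f,\sqrt Hu_0\ra$, H\"older's inequality yields
\begin{equation}\label{u0}
\|\sqrt Hu_0\|_2^2\le4\nu(\Omega)^{1-1/r}\|f\|_p^2 .
\end{equation}

The bounded section $y_t=z-J_tz\in\Q$ solves $(H+1/t)y_t=0$ in $\Omega$, and
$w=\phi^b|y_t|^2$ lies in $W^{1,2}$. Test \eqref{sub} with $\chi_j(\psi-1/j)_+$ and
let $j\to\infty$. This gives
\[
\int\psi|Dy_t|^2\ls-\int w\,(\Delta_\nu+1)\psi\le\int_\Omega w\ls\int_\Omega|y_t|^2 .
\]
Now $t^{-1/2}y_t=\varphi(tH)(f-\sqrt Hu_0)$. By Lemma \ref{LP} and \eqref{u0},
\begin{equation}\label{yt}
\sum_{t\in4^{\mathbb Z}}\int_{\{\psi\ge t\}}|Dy_t|^2\ls
\int_\Omega(Sf)^2+\|S\sqrt Hu_0\|_2^2\ls\nu(\Omega)^{1-1/r}\|f\|_p^2 .
\end{equation}

\emph{Step 4: conclusion.} At $x\in\Omega$ choose $t\in4^{\mathbb Z}$ with
$t\le\psi(x)<4t$, and write
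\[
Du=DJ_tu-DJ_tu_0+Du_0+Dy_t .
\]
By \eqref{D2} and \eqref{obs}, the first term is $\ls\sqrt\lambda$ and the second is
$\ls(\M F_{u_0})^{1/2}$. The last two are controlled in $L^2(\Omega)$ by \eqref{u0}
and \eqref{yt}. Outside $\Omega$ we have $F\le\lambda$. So, by the weak type $(1,1)$
of $\M$, there is a constant $C_1$ such that
\[
\nu(F>C_1\lambda)\ls\lambda^{-1}\nu(\Omega)^{1-1/r}\|f\|_p^2+\nu(|u|^2>\lambda)
\ls\lambda^{-r}\big(\Theta^{1-1/r}\|f\|_p^2+\|f\|_p^p\big).
\]
Taking the supremum over $\lambda$ and using $\Theta<\infty$, we find
$\Theta\ls\|f\|_p^p$. Since $Du=\T_\sigma(\phi f)$, this is the required weak type
estimate.\qed

\section{Curvature conditions and counterexamples}
\subsection{Proof of Theorem \ref{curv}}\label{sC}
In this proof the implied constants are absolute, and $c_0$ is a small absolute
constant. Let $H=L+\sigma$ and $\W_+=\W+K\ge0$. Let $\Q_1$ be the space of
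$E$-valued $1$-forms $G$ with $G,dG,\delta G\in L^2$. By \eqref{Weitz} and {\bf(C)},
$\Q_1$ consists of the $G\in W^{1,2}$ with $\int\la\W_+G,G\ra<\infty$, and on $\Q_1$
\begin{equation}\label{Wform}
\int\la dG,dG'\ra+\la\delta G,\delta G'\ra=\int\la\nabla G,\nabla G'\ra+\la\W G,G'\ra .
\end{equation}

\emph{Step 1: a commutation relation without derivatives of curvature.} Put
$\gamma=\sqrt{p\sigma}$, so that $\gamma^{-2}(|R^E|+|V|)^2\le K/p$. On
$W^{1,2}(E)\oplus\Q_1$ define
\[
\mathbf a\big((v,\omega),(g,G)\big)=\int\la\nabla v,\nabla g\ra+\la Vv,g\ra
+\la d\omega-\gamma^{-1}R^Ev,dG\ra+\la\delta\omega+\gamma^{-1}Vv,\delta G\ra .
\]
By {\bf(C)}, the form $\mathbf a+\sigma$ is continuous and coercive. Let $\mathbf H$
be the associated sectorial operator, and let $Jv=(\gamma v,\nabla v)$.

If $v\in\operatorname{Dom}(L)$ and $Lv\in W^{1,2}$, then $d\nabla v=R^Ev$ and
$\delta\nabla v+Vv=Lv$. Hence $Jv\in\operatorname{Dom}(\mathbf H)$ and
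$\mathbf HJv=JHv$. So $J$ intertwines, on $W^{1,2}(E)$, the resolvents of $H$ and
$\mathbf H$, and therefore their heat and Poisson semigroups.

For smooth compactly supported $f$ and $G_0$, put
\[
f_t=e^{-t\sqrt H}f,\qquad \eta_t=(g_t,G_t)=e^{-t\sqrt{\mathbf H^*}}(0,G_0).
\]
Then $\int\la Jf_t,\eta_s\ra=\int\la\nabla f_{t+s},G_0\ra$. As
$\int_0^\infty t\sqrt He^{-2t\sqrt H}dt=\frac14H^{-1/2}$, we obtain
\begin{equation}\label{dual}
\int\la\T_\sigma f,G_0\ra=-4\iint t\,\la Jf_t,\partial_t\eta_t\ra ,
\end{equation}
where double integrals are over $(0,\infty)\times M$. We drop the index $t$.

\emph{Step 2: the Bellman inequality.} The sections $f$ and $\eta$ are smooth for
$t>0$ and solve $\partial_t^2f=Hf$,
\[
\partial_t^2g=Hg+\gamma^{-1}\big(V\delta G-(R^E)^*dG\big),\qquad
\partial_t^2G=(\nabla_\mu^*\nabla+\W+\sigma)G .
\]
Their form norms, and the $L^2$ norms of their first $t$-derivatives, are
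$O(e^{-ct})$. So is $\|f\|_r$ for $r=2p-2$. Indeed, $P_s^E$ is dominated by
$e^{-s(\Delta_\mu-K)}$, whose $L^r$ norm is at most $e^{c_0\sigma s}$ because
$c_0p^{-2}\le4(r-1)/r^2$; see \cite{LS}.

Evaluate $B,Z,\alpha,\beta$ at $(f,\eta)$. With $\bar\nabla=(\partial_t,\nabla)$, put
\[
\G=\G(\bar\nabla f,\bar\nabla\eta),\qquad \Z=\beta|f|^2+\alpha|\eta|^2,\qquad
X^2=|dG|^2+|\delta G|^2 .
\]
The chain rule and Lemma \ref{bell} give, with absolute constants $c,C>0$,
\[
(\partial_t^2-\Delta_\mu)B\ge c\big(\G+\sigma\Z+\alpha\la\W_+G,G\ra\big)
-C\big(K\Z+(K/p)^{1/2}\alpha|\eta|X\big).
\]
We have $|\partial B|\le C_{p,\eps}(|f|+|f|^{p-1}+|\eta|)\in L^2$, and $\alpha$ is
bounded. Thus $B$ and $\bar\nabla B$ are integrable, with exponential decay in $t$.
The same holds for the negative terms, once $K\beta|f|^2$ is kept in its original
form $|V|\beta|f|^2$; we enlarge $|V|$ to $K$ only after passing to the limit.
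Multiply by $t\chi_j$, integrate, and let $j\to\infty$. It follows that
\[
I:=\iint t\big(\G+\sigma\Z+\alpha\la\W_+G,G\ra\big)
\]
is finite and that
\begin{equation}\label{I}
I\ls\int B|_{t=0}+\iint t\big(K\Z+(K/p)^{1/2}\alpha|\eta|X\big).
\end{equation}

\emph{Step 3: absorbing the curvature.} The function $\Z$ is the sum of the squares of
\[
p^{1/2}|f|^{p/2},\qquad p^{-1/2}|f|Z^{\theta/2},\qquad\alpha^{1/2}|\eta| .
\]
Their squared gradients are $\ls p^2\G$. For the second one, use
$|f|^2\le Z^{1-\theta}$ and $|\nabla Z|^2\ls pZ\G$. Hence {\bf(C)} gives
$\iint tK\Z\ls c_0I$.

Next apply \eqref{Wform} with $G'=\alpha G$. Since
$|d\alpha||G|\le\alpha|\nabla\eta|$, the left integrand is at least
$\frac12\alpha(X^2-|\nabla\eta|^2)$, and the right one is at most
$2\alpha|\nabla\eta|^2+\alpha\la\W_+G,G\ra$. Therefore $\iint t\,p^{-1}\alpha X^2\ls I$.
By Cauchy--Schwarz the last integral in \eqref{I} is $\ls\sqrt{c_0}\,I$. For small
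$c_0$ we conclude that $I\ls\int B|_{t=0}$.

Finally, $|Jf||\partial_t\eta|\ls p\,\G+p\sigma|f|^2/\alpha$. Distinguishing
$|\eta|\ge\eps$ from $|\eta|<\eps$ shows that
$|f|^2/\alpha\ls\Z+\eps^{2-q}|f|^2$. Insert these bounds in \eqref{dual} and let
$\eps\to0$. If the initial data satisfy $\|f\|_p=\|G_0\|_q=1$, we get
$|\int\la\T_\sigma f,G_0\ra|\ls p$.\qed

\subsection{Proof of Corollary \ref{forms}}
On $k$-forms, $\Ric_h^-$, $|R^E|$ and $|V|$ are bounded by a dimensional multiple of
$\mathsf r$. This gives {\bf(C)} in case (i). In case (ii), $K$ is at most a
dimensional multiple of $1+\mathsf r^2$ for $\sigma\ge1$, so {\bf(C)} holds for large
$\sigma$. Under the Sobolev inequality, functions in $L^{m/2}+L^\infty$ are
infinitesimally form bounded by H\"older's inequality.

Kato functions are infinitesimally form bounded as well. In case (iii),
Khasminskii's lemma gives $\|P_t^E\|_{p\to p}\le Ce^{\omega t}$ with $\omega$
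independent of $p$, and Lemma \ref{shift}(a) applies. The last claim follows from
$\Hess f=\T^{(1)}_{\mu,\sigma}\T^{(0)}_{\mu,\sigma}(\Delta_\mu+\sigma)f$.\qed

\subsection{Proof of Theorem \ref{ex}}
Write $\Delta=\Delta_\mu$. For $f\in C_c^\infty(M)$,
\[
\Hess f=\T^{(1)}_{\mu,\sigma}(\Delta_\mu^{(1)}+\sigma)^{-1/2}d(\Delta+\sigma)f .
\]
The middle operator is bounded on all $L^p$, for every $\sigma>0$ if $\Ric=0$ and for
large $\sigma$ if $|\Ric|\in\mathcal K$. So it suffices to find test functions
$f_N$ with
\begin{equation}\label{goal}
\frac{\|\Hess f_N\|_p}{\|f_N\|_p+\|df_N\|_p+\|\Delta f_N\|_p+\|d\Delta f_N\|_p}
\longrightarrow\infty .
\end{equation}
We use the following consequence of the formula for the Christoffel symbols. For a
metric $w|dy|^2$ in dimension two or three,
\begin{equation}\label{conf}
|\Hess y_1|\ge c\,w^{-2}|\partial w| ,
\end{equation}
where $\partial w$ is the Euclidean gradient. Fix a cut-off $\chi$ supported in
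$\{|y|<4\}$ and equal to $1$ on $\{|y|\le2\}$.

(i) We may assume $m=4$, since we can multiply by a flat torus. In $\R^3$ let
$x_N=4^Ne_1$ and
\[
S=\{x_N+iN^{-2}e_3:\ N\ge1,\ 1\le i\le N\},\qquad
W(x)=1+\frac12\sum_{s\in S}\frac1{|x-s|} .
\]
The series converges off $S$. The Gibbons--Hawking construction \cite{GH} (see
\cite{AKL} for infinitely many centres) gives a smooth Ricci-flat four-manifold $M$
with a smooth proper map $M\to\R^3$. Over $\R^3\setminus S$ this map is a circle
bundle, and the metric is $W|dx|^2+W^{-1}\vartheta^2$, where the connection form
$\vartheta$ has period $2\pi$ and $d\vartheta=*dW$. As $W\ge1$, the metric is
complete. Our clusters of centres imitate the Ooguri--Vafa metric \cite{OV}.

Put $x=x_N+y/N$ and $w_N=N^{-2}W$. On $\{|y|<4\}$,
\[
w_N(y)=\frac1{2N}\sum_{i=1}^N\Big|y-\frac iNe_3\Big|^{-1}+o(1),
\]
where the error is positive and tends to zero with all derivatives. Hence $w_N\ge c$
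there and $\int w_N\,dy\le C$. Away from the segment $[0,e_3]$, $w_N$ converges
smoothly to
\[
w_\infty(y)=\frac12\int_0^1|y-se_3|^{-1}ds .
\]
Off the centres, $M$ submerses onto the metric $w_N|dy|^2$, and the volume projects
to $2\pi N^{-1}w_N\,dy$. On functions of $y$ we have $\Delta=-w_N^{-1}\sum_i\partial_{y_i}^2$.

Let $f_N$ be the lift of $\chi(y)y_1$. Then $\Delta f_N$ is supported in
$\{2\le|y|\le4\}$, and the denominator in \eqref{goal} is $O(N^{-1/p})$. The
horizontal part of $\Hess f_N$ is the Hessian on the base. By \eqref{conf} and
Fatou's lemma,
\[
\liminf_{N\to\infty}N\|\Hess f_N\|_p^p\ge
c\int_{|y|<2}|\partial w_\infty|^p\,w_\infty^{1-2p}\,dy .
\]
At a small distance $\rho$ from the middle third of the segment,
$w_\infty\asymp\log(1/\rho)$ and $|\partial w_\infty|\gtrsim1/\rho$. For $p>2$ the
integral $\int_0^{1/2}\rho^{1-p}(\log\frac1\rho)^{1-2p}d\rho$ diverges, which proves
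\eqref{goal}.

(ii) Choose $a\in(0,1)$ with $(2-a)\tau<2$, and a non-zero $b\in C_c^\infty(B(0,1))$.
With $r_N=2^{-N}$ and $x_N=10Ne_1$, give $\R^2$ the metric
\[
e^{2\varphi}|dx|^2,\qquad \varphi(x)=\sum_{N\ge1}r_N^a\,b\Big(\frac{x-x_N}{r_N}\Big).
\]
It is uniformly equivalent to the Euclidean metric. So it is complete and, by the
Nash inequality, $\|P_t\|_{L^s\to L^\infty}\ls t^{-1/s}$. The curvature is
$O(r_N^{a-2})$ on $B(x_N,r_N)$ and zero elsewhere. Thus $|\Riem|^\tau\in L^s$ for
some $s>1$, and consequently $|\Riem|^\tau$ and $|\Riem|$ belong to $\mathcal K$.

Let $f_N=\chi(y)y_1$ with $y=x-x_N$. Since $\Delta f_N$ is supported where
$\varphi=0$, the denominator in \eqref{goal} is bounded. By \eqref{conf},
$\|\Hess f_N\|_p^p\gtrsim r_N^{2-(1-a)p}$. This tends to infinity when
$p>2/(1-a)$.\qed

\end{document}
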